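# Heavy-tailed robust sparse mean estimation: the minimax rate in polynomial time, and the role of the fourth moment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diakonikolas, Kane, Lee and Pensia estimate a $k$-sparse mean in $\mathbb R^d$ to error $O(\sqrt\epsilon)$, with probability $1-\tau$ and in polynomial time, from $O((k^2\log d+\log(1/\tau))/\epsilon)$ samples of which an $\epsilon$-fraction are corrupted. They assume bounded covariance and bounded coordinatewise fourth moments. Under the same assumptions we reduce the sample size to
$$O\Big(k^2\log d+\frac{k\log(ed/k)+\log(1/\tau)}{\epsilon}\Big).$$
The second term is information-theoretically optimal. The first matches a statistical query (SQ) lower bound up to the logarithm. We also replace the fourth moment by any moment of order $q\in(2,4)$, with first term $k^{q/(q-2)}\log d$. Finally, we prove that the extra moment assumption cannot simply be dropped: under bounded covariance alone, no SQ algorithm with polynomially many queries attains $k^2\,\mathrm{polylog}(d)/\epsilon$.

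## 1. Introduction

Let $X$ be a random vector in $\mathbb R^d$, $d\ge2$, with mean $\mu$ and covariance $\Sigma$, and write $Z=X-\mu$. An *$\epsilon$-corrupted sample* is obtained by drawing $n$ independent copies of $X$ and letting an adversary, who sees them all, replace at most $\epsilon n$ of them.

For $k\in[d]$, we measure error in the norm
$$\|y\|_{2,k}=\max\{\langle v,y\rangle:\ \|v\|_2=1,\ v\text{ is }k\text{-sparse}\}.$$
If $\mu$ is $k$-sparse, keeping the $k$ largest entries of an estimate converts this into an $\ell_2$ guarantee, up to a constant factor.

Define
$$\mathcal X_k=\Big\{M\succeq0:\ \operatorname{tr}M=1,\ \sum_{j,l}|M_{jl}|\le k\Big\},\qquad \|A\|_{\mathcal X}=\max_{M\in\mathcal X_k}|\langle M,A\rangle|.$$
The set $\mathcal X_k$ contains $vv^\top$ for every $k$-sparse unit vector $v$. The norm is monotone on positive semidefinite matrices, and
$$\|A\|_{\mathcal X}\le\|A\|_{\rm op},\qquad \|A\|_{\mathcal X}\le k\max_{j,l}|A_{jl}|.\tag{1}$$
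Our algorithms assume $\|\Sigma\|_{\mathcal X}\le1$, which is implied by $\Sigma\preceq I$.

### 1.1 Previous results

Consider the task of achieving error $O(\sqrt\epsilon)$ with probability $1-\tau$.

**Unrestricted estimators.** For $\Sigma\preceq I$, the optimal sample size is of order
$$N^*=\frac{k\log(ed/k)+\log(1/\tau)}{\epsilon}.$$
The upper bound uses computationally inefficient estimators [Dep20, PBR19]. The lower bound holds even for uncorrupted Gaussians [LM19].

**Polynomial time.** The main theorem of Diakonikolas, Kane, Lee and Pensia [DKLP22] assumes $\|\Sigma\|_{\mathcal X}\le1$, $\max_j\mathbb EZ_j^4=O(1)$, and sufficiently small $\epsilon$. It uses
$$O\big((k^2\log d+\log(1/\tau))/\epsilon\big)\tag{2}$$
samples. To my knowledge, this remains the best sample bound for the problem.

Iakovidis and Pensia [IP26] recently obtained a running time quadratic in $d$. They keep the fourth-moment assumption and use $O((k^4\log d+\log(1/\tau))/\epsilon)$ samples. Other efficient estimators require light tails [BDLS17, DKKPP22] or a lower bound on the nonzero entries of $\mu$ [MCH+23].

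**Hardness.** SQ lower bounds [DKS17] and reductions [BB20] indicate that efficient algorithms need about $k^2$ samples, even for Gaussians.

### 1.2 New results

Put
$$\eta=\epsilon+\frac{k\log(ed/k)+\log(1/\tau)}{n},\qquad \psi(L)=\max_j\mathbb E\big[Z_j^2\min(1,Z_j^2/L^2)\big].$$
For every distribution with finite covariance, $\psi(L)$ decreases to $0$ as $L\to\infty$.

**Theorem 1.** There are an absolute constant $C$ and a deterministic $\mathrm{poly}(n,d)$-time algorithm, given only $k$ and the corrupted sample, with the following guarantee. Let $0\le\epsilon\le0.49$ and $\|\Sigma\|_{\mathcal X}\le1$, and let $L\ge1$ satisfy $\psi(L)\le1/k$. If
$$n\ge C\big(kL^2\log d+\log(1/\tau)\big),$$
then $\|\hat\mu-\mu\|_{2,k}\le C\sqrt\eta$ with probability at least $1-\tau$.

In particular, suppose $\max_j\mathbb E|Z_j|^q\le\nu^q$ for some $q\in(2,4]$ and $\nu\ge1$. Then error $O(\sqrt\epsilon)$ is achieved with
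$$n=O\big((\nu^2k)^{q/(q-2)}\log d+N^*\big).\tag{3}$$

This improves [DKLP22] in two ways.

* **Fewer samples under the same assumptions.** For $q=4$ and $\nu=O(1)$, the bound is $O(k^2\log d+N^*)$. At constant confidence this saves a factor of order $\min(k,1/\epsilon)$ over (2). Equivalently, over the same range of $n$, the error term $\sqrt{k^2\log d/n}$ becomes the minimax term $\sqrt{k\log(ed/k)/n}$.
* **Weaker assumptions.** Any fixed moment above the second gives $\mathrm{poly}(k)\log d+O(N^*)$ samples. The algorithm does not need to know $q,\nu,\epsilon$ or $\tau$.

With no extra moment assumption, polynomial time and logarithmic dependence on $d$ are still possible.

**Theorem 2.** There are an absolute constant $C$ and a deterministic $\mathrm{poly}(n,d)$-time algorithm such that, if $0<\epsilon\le0.49$, $\|\Sigma\|_{\mathcal X}\le1$ and
$$n\ge C\big(e^{3\sqrt k}\log d+\log(1/\tau)\big)/\epsilon,$$
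then $\|\hat\mu-\mu\|_{2,k}\le C\sqrt\epsilon$ with probability at least $1-\tau$.

Our lower bounds use the SQ model of [FGR+17]. For a distribution $P$, the oracle $\mathrm{VSTAT}(n)$ receives a function $f:\mathbb R^d\to[0,1]$. It returns $a=\mathbb E_Pf$ up to error $\max\{1/n,\sqrt{a(1-a)/n}\}$, which is the accuracy provided by $n$ samples.

Call a distribution *$q$-admissible* if its mean is $k$-sparse, $\Sigma\preceq I$, and $\max_j\mathbb E|Z_j|^q\le1$. For $q=2$, the last condition is redundant. An SQ algorithm *has error $D\sqrt\epsilon$* if, for every $q$-admissible $G$, every distribution $H$, and every valid oracle for $(1-\epsilon)G+\epsilon H$, it estimates the mean of $G$ within $D\sqrt\epsilon$ in $\|\cdot\|_{2,k}$ with probability at least $2/3$.

**Theorem 3.** For all $A,D\ge1$ there is $c>0$ such that the following holds for $k\ge1/c$ and $0<\epsilon\le c$. In each case below there is a dimension $d\in[k^3,k^{1/c}]$ in which every algorithm with error $D\sqrt\epsilon$ and at most $d^A$ queries to $\mathrm{VSTAT}(n)$ obeys the stated bound.

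* **(a)** If $q\in[2,4]$ and $k\epsilon^{1-2/q}\ge1/c$, then $n\ge c\,k^2\epsilon^{1-4/q}$.
* **(b)** If $q=2$, then $n\ge k^{2+c}/\epsilon$.

There are three consequences for SQ algorithms with polynomially many queries.

1. **The bound (3) is tight at $q=4$, up to the logarithm in its first term.** Part (a) gives $n=\Omega(k^2)$ for $(ck)^{-2}\le\epsilon\le c$. For smaller $\epsilon$, the term $N^*$ dominates.

2. **Four is the exact moment threshold for an additive $k^2$ term.** Fix $2<q<4$, and suppose that $k^\beta\mathrm{polylog}(d)+O(N^*)$ suffices for all $\epsilon$. Apply (a) with $\epsilon=k^{-s}$ and $0<s<q/(2q-4)$. The lower bound, of order $k^{2+s(4-q)/q}$, exceeds $N^*$ by a power of $k$. Letting $s$ increase to its endpoint gives
$$\beta\ge2+\frac{4-q}{2(q-2)}.$$
The exponent in (3) is $2+\frac{4-q}{q-2}$.

3. **The bound (2) is unattainable under bounded covariance alone**, even at constant $\epsilon$. This follows from (b), since there $\log d=O(\log k)$.

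For $q<4$, the upper and lower bounds do not match. In particular, I do not determine whether $\mathrm{poly}(k)\log d/\epsilon$ samples suffice in polynomial time for $q=2$.

### 1.3 Methods and credit

The relaxation $\mathcal X_k$ is from [dEJL07], and its use in robust estimation is from [BDLS17]. Clipping around a coordinatewise preliminary estimate follows [DKLP22]. Related truncations are used for sparse regression in [Sas22, LN24]. The filter originates in [DKK+16]; see [ZJS22] for corruption near $1/2$. Clipped projections are used as in [LM21, DKP20].

The main change in the upper bound is to avoid median-of-means grouping, which causes the factor $k^2/\epsilon$ in (2). We prove a covariance bound with probability only $1/2$, and amplify it with Talagrand's two-point inequality at the cost of $O(1+\log(1/\tau))$ samples. Theorem 2 adapts the IMS localization identity from spectral theory [Sim83].

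The lower bounds use the correlation method of [FGR+17, DKS17]. The new ingredient in (b) is a hidden random scale shared by the coordinates in the support.

## 2. Tools

In Sections 2–4, implicit constants are absolute. Running times count real arithmetic operations, and semidefinite programs need only be solved to constant additive accuracy.

**Bernstein's inequality.** If $V_1,\dots,V_n$ are i.i.d., $|V_i|\le B$ and $\mathbb EV_i^2\le v$, then with probability at least $1-2e^{-t}$,
$$\Big|\frac1n\sum_iV_i-\mathbb EV_1\Big|\le\sqrt{2vt/n}+2Bt/n.$$

**Talagrand's two-point inequality** [Tal95, Theorem 3.1.1]. Let $\mathbb P$ be a product probability measure on $\Omega^n$, and let $\mathcal A\subseteq\Omega^n$ be measurable. Define
$$f(x)=\min_{x',x''\in\mathcal A}\#\{i:x_i\notin\{x_i',x_i''\}\}.$$
Then $\mathbb P(f\ge t)\le2^{-t}\,\mathbb P(\mathcal A)^{-2}$.

We include a proof of the standard filtering guarantee.

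**Lemma 4.** Let $y_1,\dots,y_n\in\mathbb R^d$ and $G\subseteq[n]$, with $\rho=1-|G|/n\le0.495$. Let $\bar y$ be the mean of the points in $G$, and suppose
$$\Big\|\frac1n\sum_{i\in G}(y_i-\bar y)(y_i-\bar y)^\top\Big\|_{\mathcal X}\le K.$$
Given the points, $k$ and $K$, a polynomial-time algorithm finds $m$ with $\|m-\bar y\|_{2,k}=O(\sqrt{K\rho})$.

*Proof.* Start with weights $w_i=1/n$. In each round, let $m$ be the weighted mean and put
$$\Gamma=\sum_iw_i(y_i-m)(y_i-m)^\top.$$
By semidefinite programming, either certify $\|\Gamma\|_{\mathcal X}\le400K$ and output $m$, or find $M\in\mathcal X_k$ with $\langle M,\Gamma\rangle\ge200K$. In the second case, write $\|y\|_M^2=y^\top My$, set $s_i=\|y_i-m\|_M^2$, and update
$$w_i\leftarrow w_i\Big(1-\frac{s_i}{\max_{l:w_l>0}s_l}\Big).$$
Each update sets a positive weight to zero, so there are at most $n$ updates.

We claim that $G$ never loses more weight than $G^c$. Suppose this holds at the start of a round, and that $G^c$ has lost $r\le\rho$. Then
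$$w(G)\ge1-\rho-r\ge0.01,\qquad \frac{w(G^c)}{w(G)}\le\frac{\rho-r}{1-\rho-r}\le\frac{\rho}{1-\rho}.$$
Let $m_G$ be the weighted mean over $G$. We have
$$w(G)(m_G-m)=-\sum_{i\notin G}w_i(y_i-m).\tag{4}$$
Put $V=\sum_{i\in G}w_is_i$ and $V'=\sum_{i\notin G}w_is_i$. By (4) and Cauchy–Schwarz,
$$V=\sum_{i\in G}w_i\|y_i-m_G\|_M^2+w(G)\|m_G-m\|_M^2\le K+\frac{\rho}{1-\rho}V'.$$
If $V>V'$, this gives $V\le K/(1-2\rho)\le100K$, and hence $V+V'<200K$. That contradicts the choice of $M$. Thus $V\le V'$, and the update preserves the claim.

At termination, let $v$ be a $k$-sparse unit vector. By (4) and Cauchy–Schwarz,
$$w(G)|\langle v,m_G-m\rangle|\le\sqrt{400K\rho}.$$
Since $G$ has lost at most $\rho$ weight, we also have
$$w(G)|\langle v,m_G-\bar y\rangle|=\Big|\sum_{i\in G}(1/n-w_i)\langle v,y_i-\bar y\rangle\Big|\le\sqrt{K\rho}.$$
Adding these bounds proves the lemma. ∎

## 3. The algorithm and its analysis

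Both upper bounds use the following algorithm, with different functions $h:\mathbb R\to\mathbb R$.

1. Compute the coordinatewise median of the observed points and round it to a nearest $b\in\mathbb Z^d$.
2. Replace each observed point $x$ by $b+h(x-b)$, applying $h$ coordinatewise.
3. Run the algorithm of Lemma 4 with a sufficiently large absolute constant $K$.

Let $\mathcal B=\{b\in\mathbb Z^d:\|b-\mu\|_\infty\le16\}$. This is a deterministic product set with at most $33$ values in each coordinate. For $b\in\mathcal B$, define
$$U^b(x)=b+h(x-b)-\mu,\qquad U^b=U^b(X).$$

**Proposition 5.** Let $\epsilon\le0.49$ and $n\ge C(\log d+\log(1/\tau))$. Suppose that, uniformly over $b\in\mathcal B$ and $j\in[d]$:

* **(H1)** $|U_j^b|^2=O\big(n/(k\log d)\big)$ always, and $\mathbb E|U_j^b|^4=O\big(n/(k^2\log d)\big)$.
* **(H2)** $\|\mathbb E\,U^b(U^b)^\top\|_{\mathcal X}=O(1)$.
* **(H3)** $|\mathbb EU_j^b|=O(\sqrt{\eta/k})$.

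Then $\|\hat\mu-\mu\|_{2,k}=O(\sqrt\eta)$ with probability at least $1-\tau$.

*Proof.* Let $X_1,\dots,X_n$ be the clean points, and put $U_i^b=U^b(X_i)$. We construct three events, each of probability at least $1-\tau/4$. They depend only on the clean points, and the last two hold for all $b\in\mathcal B$ at once. The dependence of the actual center on the data and the adversary is therefore harmless.

**Step 1: the center.** Since $\Sigma_{jj}\le1$, we have $\mathbb P(|Z_j|>15)<0.005$. By Hoeffding's inequality and a union bound, with probability at least $1-\tau/4$, every coordinate has fewer than $0.01n$ clean values outside $[\mu_j-15,\mu_j+15]$. More than half of the observed values then lie in this interval. Thus the algorithm's center belongs to $\mathcal B$.

**Step 2: the second moment.** The $(j,l)$ entry of $U^b(U^b)^\top$ depends on $b$ only through $(b_j,b_l)$. So there are at most $33^2d^2$ distinct entries to control.

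Apply Bernstein's inequality to each, with $t=\log(4\cdot33^2d^2)=O(\log d)$. By (H1) and Cauchy–Schwarz, with probability at least $1/2$, every empirical average is within
$$O\left(\sqrt{\frac{n}{k^2\log d}\cdot\frac{\log d}{n}}+\frac{n}{k\log d}\cdot\frac{\log d}{n}\right)=O(1/k)$$
of its expectation. By (1) and (H2), there is a constant $K_1$ such that
$$\mathcal A=\Big\{(x_1,\dots,x_n):\ \Big\|\frac1n\sum_iU^b(x_i)U^b(x_i)^\top\Big\|_{\mathcal X}\le K_1\text{ for all }b\in\mathcal B\Big\}$$
has probability at least $1/2$.

By Talagrand's inequality, with probability at least $1-\tau/4$ there are $x',x''\in\mathcal A$ and $I\subseteq[n]$ such that
$$|I^c|\le\lceil\log_2(16/\tau)\rceil,\qquad X_i\in\{x_i',x_i''\}\ \text{ for }i\in I.$$
For every $b$, positive semidefiniteness of the summands gives
$$\sum_{i\in I}U_i^b(U_i^b)^\top\preceq\sum_{i=1}^nU^b(x_i')U^b(x_i')^\top+\sum_{i=1}^nU^b(x_i'')U^b(x_i'')^\top.$$
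Consequently,
$$\Big\|\frac1n\sum_{i\in I}U_i^b(U_i^b)^\top\Big\|_{\mathcal X}\le2K_1\qquad\text{for all }b\in\mathcal B.\tag{5}$$

**Step 3: clipped projections.** For each set of $k$ coordinates, take a $1/2$-net of its unit sphere with at most $5^k$ points. Let $\mathcal N$ be the union of these nets. Then $\|y\|_{2,k}\le2\max_{v\in\mathcal N}|\langle v,y\rangle|$ for all $y$.

Let $\varphi$ clip a real number to $[-\eta^{-1/2},\eta^{-1/2}]$. It satisfies
$$|s-\varphi(s)|\le\sqrt\eta\,s^2.\tag{6}$$
As $v$ ranges over $\mathcal N$ and $b$ over $\mathcal B$, there are at most $\binom dk165^k$ distinct variables $\varphi(\langle v,U^b\rangle)$. Each has second moment $O(1)$ by (H2). Each has expectation $O(\sqrt\eta)$ in absolute value, by (6), (H2), (H3) and $\|v\|_1\le\sqrt k$.

Apply Bernstein's inequality with $t=\log\big(8\binom dk165^k/\tau\big)=O(\eta n)$. With probability at least $1-\tau/4$,
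$$\Big|\frac1n\sum_{i=1}^n\varphi(\langle v,U_i^b\rangle)\Big|=O(\sqrt\eta)\qquad\text{for all }v\in\mathcal N,\ b\in\mathcal B.\tag{7}$$

**Step 4: conclusion.** Assume that all three events hold, and let $b$ be the algorithm's center. Let $G$ consist of the uncorrupted indices in $I$. Then $\rho=|G^c|/n$ satisfies $\rho=O(\eta)$, and $\rho\le0.495$ if $C$ is large enough.

For $v\in\mathcal N$, equations (5)–(7) give
$$\Big|\frac1n\sum_{i\in G}\langle v,U_i^b\rangle\Big|\le O(\sqrt\eta)+\frac{\rho}{\sqrt\eta}+2K_1\sqrt\eta=O(\sqrt\eta).$$
The mean $\bar y$ of the transformed points in $G$ therefore satisfies $\|\bar y-\mu\|_{2,k}=O(\sqrt\eta)$.

The second-moment matrix of these points about $\bar y$ is dominated by the one about $\mu$. By (5), Lemma 4 applies with $K=2K_1$, and its output is within $O(\sqrt\eta)$ of $\bar y$. ∎

## 4. Proofs of the upper bounds

### Proof of Theorem 1

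Set $B=\sqrt{n/(k\log d)}$, and let $h$ clip to $[-2B,2B]$. For large enough $C$ we have $B\ge\max(L,16)$, so $\psi(B)\le1/k$.

Fix $b\in\mathcal B$ and write $U=U^b$. The variable $U_j$ is $Z_j$ clipped to an interval that contains $[-B,B]$ and is contained in $[-3B,3B]$. Thus $U_j$ lies between $0$ and $Z_j$, and equals $Z_j$ when $|Z_j|\le B$.

For (H1), we have $U_j^2\le9B^2$ and
$$\mathbb EU_j^4\le\mathbb E\min(Z_j^4,9B^2Z_j^2)\le9B^2\psi(B)\le9B^2/k.$$

For (H2), observe that
$$|U_jU_l-Z_jZ_l|\le|Z_jZ_l|\,\mathbf 1_{\max(|Z_j|,|Z_l|)>B}\le Z_j^2\mathbf 1_{|Z_j|>B}+Z_l^2\mathbf 1_{|Z_l|>B}.$$
The right side has expectation at most $2/k$. By (1), $\|\mathbb EUU^\top\|_{\mathcal X}\le3$.

For (H3),
$$|\mathbb EU_j|\le\mathbb E\big[|Z_j|\mathbf 1_{|Z_j|>B}\big]\le\frac1{kB}=\sqrt{\frac{\log d}{kn}}\le\sqrt{\eta/k},$$
because $k\log(ed/k)\ge\log d$. Proposition 5 proves the first assertion.

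Finally, $\min(1,s^2)\le|s|^{q-2}$ for $2<q\le4$, so $\psi(L)\le\nu^qL^{2-q}$. Taking $L=(k\nu^q)^{1/(q-2)}$ gives (3). ∎

### Proof of Theorem 2

Without a higher moment, we have no uniform bound on $\psi$. We therefore shrink large values gradually over many scales.

Set
$$B=\sqrt{\frac{n}{k^2\log d}},\qquad R=Be^{-\sqrt k}.$$
Since $e^{\sqrt k}\ge k^3/720$, the hypothesis on $n$ gives $R^2\ge256k/\epsilon$ for large enough $C$. It also gives $\eta=O(\epsilon)$. Define
$$\vartheta(r)=\frac\pi2\min\Big(1,\frac{\log(r/R)}{\sqrt k}\Big)\quad(r\ge R),\qquad h(s)=s\cos\vartheta(\max(|s|,R)).$$
Then $h(s)=s$ for $|s|\le R$, and $h(s)=0$ for $|s|\ge B$.

Fix $b\in\mathcal B$. Write $F_j=X_j-b_j$, $r_j=\max(|F_j|,R)$ and $\vartheta_j=\vartheta(r_j)$. We have $\mathbb EF_j^2\le257$ and $|Z_j|\le2r_j$. Decompose $U^b=V+W$, where
$$V_j=Z_j\cos\vartheta_j,\qquad W_j=(b_j-\mu_j)(1-\cos\vartheta_j).$$

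By Markov's inequality, $\mathbb EW_j^2\le256\,\mathbb P(|F_j|>R)=O(1/k)$. Cauchy–Schwarz and (1) give $\|\mathbb EWW^\top\|_{\mathcal X}=O(1)$.

To bound $V$, put $V_j'=Z_j\sin\vartheta_j$. Then
$$V_jV_l+V_j'V_l'=Z_jZ_l\cos(\vartheta_j-\vartheta_l).$$
Use $1-\cos s\le s^2/2$ and the inequality $\sqrt{rr'}\,|\log(r/r')|\le|r-r'|$ between geometric and logarithmic means. They give
$$|V_jV_l+V_j'V_l'-Z_jZ_l|\le\frac{\pi^2}{2k}r_jr_l\log^2\frac{r_j}{r_l}\le\frac{\pi^2}{2k}(r_j-r_l)^2\le\frac5k(F_j^2+F_l^2).$$
By monotonicity and (1),
$$\|\mathbb EVV^\top\|_{\mathcal X}\le\|\mathbb E(VV^\top+V'V'^\top)\|_{\mathcal X}=O(1).$$
Since $U^b(U^b)^\top\preceq2VV^\top+2WW^\top$, condition (H2) holds.

Next, $|U_j^b|\le B+16\le2B$, and $\mathbb E|U_j^b|^4\le4B^2\,\mathbb E|U_j^b|^2=O(B^2)$. This proves (H1). Finally,
$$|\mathbb EU_j^b|\le\mathbb E|h(F_j)-F_j|\le\mathbb EF_j^2/R=O(\sqrt{\epsilon/k}),$$
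which proves (H3). Apply Proposition 5. ∎

## 5. Proof of the lower bounds

Notation in this section is independent of Sections 2–4.

### 5.1 A correlation criterion

The following is a version of the average-correlation argument of [FGR+17]. Let $P_0$ and $P_\omega$ be distributions on a finite set, where $\omega$ is a random index. Suppose the likelihood ratios $L_\omega=dP_\omega/dP_0$ exist, and put
$$\chi(\omega,\omega')=\mathbb E_{P_0}[(L_\omega-1)(L_{\omega'}-1)].$$

**Lemma 6.** Let $\gamma,\zeta>0$ and $n\le1/(4\gamma)$. Suppose that $\mathbb E(\chi(\omega,\omega')-\gamma)_+\le\gamma\zeta^2$ for independent copies $\omega,\omega'$. Then, for each query $f$, the value $\mathbb E_{P_0}f$ is a valid $\mathrm{VSTAT}(n)$ answer for $P_\omega$ with probability at least $1-2\zeta$ over $\omega$.

*Proof.* Put $a_\omega=\mathbb E_{P_\omega}f$ and $v_\omega=a_\omega(1-a_\omega)$, and define $a_0,v_0$ likewise. Note that $\operatorname{Var}_{P_0}f\le v_0$.

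Suppose that $E=\{\omega:a_\omega-a_0>\sqrt{2\gamma v_0}\}$ has probability at least $\zeta$. For $\bar L=\mathbb E[L_\omega\mid E]$,
$$\mathbb E_{P_0}(\bar L-1)^2=\mathbb E[\chi(\omega,\omega')\mid\omega,\omega'\in E]\le2\gamma.$$
Cauchy–Schwarz then gives
$$\mathbb E[a_\omega-a_0\mid E]=\mathbb E_{P_0}[(\bar L-1)(f-a_0)]\le\sqrt{2\gamma v_0},$$
a contradiction. The same argument applies to negative deviations.

Thus, with probability at least $1-2\zeta$, the difference $\Delta=|a_\omega-a_0|$ satisfies $\Delta^2\le2\gamma v_0\le2\gamma(v_\omega+\Delta)$. This implies $\Delta\le\max\{4\gamma,\sqrt{4\gamma v_\omega}\}$, as required. ∎

### 5.2 The construction

The outliers will cancel the mean, leaving pairwise correlations on the hidden support. In part (b), a hidden common scale makes products of support coordinates noisier, and polynomially many queries are too few to guess that scale.

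**Parameters.** Let $m$ be an integer larger than a sufficiently large absolute constant, with $m^2/25\ge60Am+5$. Set
$$\alpha=m^{-2},\qquad t=\lceil m^2/25\rceil,\qquad R=\lceil256D^2\rceil,$$
$$p=(R+1)\epsilon,\qquad\lambda=\tfrac14p^{-1/q},\qquad\delta=p^{1/q-1/2}k^{-1/2}.$$
The constant $c$ is chosen last, sufficiently small in terms of $m$ and $R$. In particular, $p<1$ and $k$ is large.

* In part (a), take $w=0$ and $\Lambda=1$. All products over $a\in[w]$ below equal $1$.
* In part (b), take $w=\lceil36m\ln k\rceil$ and $\Lambda=e^{2\alpha w}\le k^{1/100}$. Here $\delta=k^{-1/2}$.

In both cases,
$$\kappa:=R^2\delta^2\Lambda^3\le1.\tag{8}$$
Indeed, $\delta^2\le c$ in (a), and $\kappa\le R^2k^{-0.97}$ in (b).

**A code.** For $u\in[m]^w$ and $y\in\{\pm1\}^{w\times m}$, define
$$\phi_u(y)=\prod_{a=1}^w\frac{1+\alpha y_{a,u_a}}{1+\alpha\bar y_a},\qquad\bar y_a=\frac1m\sum_{e=1}^my_{a,e}.$$
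We have $0<\phi_u\le\Lambda^2$. For each $y$, the average of $\phi_u(y)$ over $u$ is $1$. For uniform $y$, symmetry shows that $\mathbb E\phi_u$ does not depend on $u$. Hence $\mathbb E\phi_u=1$.

There are $u^1,\dots,u^k\in[m]^w$ with the following properties:

* **(C1)** For $i\ne i'$, the words $u^i$ and $u^{i'}$ agree in at most $3w/(2m)$ positions.
* **(C2)** The matrix $\Phi_{ii'}=\mathbb E\phi_{u^i}\phi_{u^{i'}}$ has operator norm at most $2k$.

For $w=0$, both are immediate. Otherwise, choose the words independently and uniformly. By Chernoff's bound, a given pair violates (C1) with probability at most $e^{-w/(12m)}\le k^{-3}$.

Conditionally on $u^i$, the off-diagonal entries in row $i$ of $\Phi$ are independent, have mean $1$, and lie in $[0,\Lambda^2]$. By Hoeffding's inequality, their sum exceeds $3k/2$ with probability at most $e^{-k/(2\Lambda^4)}$. The diagonal entry is at most $\Lambda^2\le k/2$. A union bound gives a choice satisfying (C1) with all row sums at most $2k$. Since $\Phi$ is symmetric and has nonnegative entries, (C2) follows.

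**Coordinates.** Index the coordinates by
$$j=(i,s,r)\in[k]\times\{\pm1\}^w\times[k^2].$$
Thus $d=k^32^w\le k^{30m}$. For $x\in\{\pm1\}^{w\times m}$, define $\sigma_j(x)>0$ by
$$\sigma_j(x)^2=\prod_{a=1}^w(1+\alpha s_ax_{a,u_a^i}).$$
For uniform $x$, we have $\mathbb E\sigma_j^2=1$.

**The hidden index.** Let $\omega=(\theta,r_1,\dots,r_k)$ be uniform in $\{\pm1\}^{w\times m}\times[k^2]^k$. Put
$$S_\omega=\big\{\big(i,(\theta_{a,u_a^i})_{a\le w},r_i\big):i\in[k]\big\},\qquad\Theta_\omega(x)=\prod_{a=1}^w\Big(1+\frac{\alpha\langle\theta_a,x_a\rangle}{m}\Big),$$
where $\theta_a$ and $x_a$ denote rows. Both $\sigma_j^2$ and $\Theta_\omega$ take values in $[1/\Lambda,\Lambda]$. If $j$ is the $i$th element of $S_\omega$, then
$$\sigma_j(x)^2/\Theta_\omega(x)=\phi_{u^i}(\theta\circ x),\tag{9}$$
where $\circ$ is the entrywise product.

**The distributions.** For $|z|\le R$, define $Q_{\omega,z}$ as follows. Draw $x$ uniformly. Given $x$, draw independent signs $\xi_j$ with
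$$\mathbb E[\xi_j\mid x]=\begin{cases}z\delta\,\sigma_j(x)/\Theta_\omega(x),&j\in S_\omega,\\0,&j\notin S_\omega.\end{cases}$$
These means lie in $[-1,1]$ by (8). Output the vector with coordinates $X_j=\lambda\sigma_j(x)\xi_j$.

Write $Q_0$ for the case $z=0$, which does not depend on $\omega$. Let $\mathsf O$ be the point mass at the origin, and set
$$P_0=(1-p)\mathsf O+pQ_0,\qquad P_\omega=(1-p)\mathsf O+R\epsilon\,Q_{\omega,1}+\epsilon\,Q_{\omega,-R}.$$
Then $P_\omega=(1-\epsilon)G_\omega+\epsilon Q_{\omega,-R}$, where
$$G_\omega=(1-p')\mathsf O+p'Q_{\omega,1},\qquad p'=\frac{R\epsilon}{1-\epsilon}\in[p/2,p].$$

**Lemma 7.** The distributions $P_0$ and $G_\omega$ are $q$-admissible. Their means are more than $2D\sqrt\epsilon$ apart in $\|\cdot\|_{2,k}$.

*Proof.* The distribution $P_0$ has mean zero and covariance $p\lambda^2I\preceq I$.

By (9), the mean of $G_\omega$ is $p'\lambda\delta\mathbf 1_{S_\omega}$. It is $k$-sparse and has norm
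$$p'/(4\sqrt p)\ge\sqrt p/8>2D\sqrt\epsilon.$$
By conditional independence and (9), the second-moment matrix of $G_\omega$ is dominated by $p\lambda^2(I+\delta^2\Phi)$, with $\Phi$ placed on $S_\omega\times S_\omega$. By (C2), its operator norm is at most
$$p\lambda^2(1+2k\delta^2)=\frac{p^{1-2/q}+2}{16}\le1.$$

This proves admissibility in (b). In (a), both distributions also satisfy $\mathbb E|X_j|^q\le p\lambda^q=4^{-q}$, and centering increases this by a factor of at most $2^q$. ∎

### 5.3 The effect of the hidden scale

**Lemma 8.** In part (b), suppose that $\omega,\omega'$ satisfy $\langle\theta,\theta'\rangle\le mw/20$. For distinct $j,l\in S_\omega\cap S_{\omega'}$,
$$\mathbb E_x\frac{\sigma_j^2\sigma_l^2}{\Theta_\omega^2\Theta_{\omega'}^2}\le k^{-c_0},\qquad c_0=9m^{-4}.$$

*Proof.* Let $i\ne i'$ be the first components of $j$ and $l$. The rows of $x$ are independent, so the expectation factors as $\prod_ag_a$.

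Fix $a$, and put
$$e=u_a^i,\qquad e'=u_a^{i'},\qquad Y=\theta_{a,e}x_{a,e},\qquad Y'=\theta_{a,e'}x_{a,e'},$$
$$T=\langle\theta_a,x_a\rangle/m,\qquad T'=\langle\theta_a',x_a\rangle/m.$$
Then
$$g_a=\mathbb E\frac{(1+\alpha Y)(1+\alpha Y')}{(1+\alpha T)^2(1+\alpha T')^2}.$$
All four variables have mean zero and lie in $[-1,1]$. Expand the fraction in $\alpha$. The linear term has expectation zero, and the remainder after the quadratic term is $O(\alpha^3)$ with an absolute constant. The coefficient of $\alpha^2$ is
$$YY'-2(Y+Y')(T+T')+3T^2+3T'^2+4TT'.$$

Since $j$ and $l$ belong to both supports, the rows $\theta_a$ and $\theta_a'$ agree at $e$ and $e'$. Each of the four products in $(Y+Y')(T+T')$ therefore has expectation $1/m$. Also,
$$\mathbb EYY'=\mathbf 1_{e=e'},\qquad\mathbb ET^2=\mathbb ET'^2=1/m,\qquad\mathbb ETT'=\langle\theta_a,\theta_a'\rangle/m^2.$$
It follows that
$$g_a=1+\alpha^2\Big(\mathbf 1_{e=e'}-\frac2m+\frac{4\langle\theta_a,\theta_a'\rangle}{m^2}\Big)+O(\alpha^3).$$

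Now use $\ln g_a\le g_a-1$, property (C1), and $\alpha=m^{-2}$. For sufficiently large $m$,
$$\sum_a\ln g_a\le\frac{\alpha^2w}{m}\Big(\frac32-2+\frac15+O(1/m)\Big)\le-\frac{\alpha^2w}{4m}\le-9m^{-4}\ln k.\qquad∎$$

### 5.4 Proof of Theorem 3

Regard $P_0$ and $P_\omega$ as distributions on the pairs $(x,\xi)$, together with one extra point representing the origin. The observed vector is a function on this space that does not depend on $\omega$. So every query is also such a function.

Let $z$ equal $1$ with probability $R/(R+1)$, and $-R$ otherwise. Then $\mathbb Ez=0$. The likelihood ratio equals $1$ at the extra point, and elsewhere
$$L_\omega(x,\xi)=\mathbb E_z\prod_{j\in S_\omega}\Big(1+\frac{z\delta\sigma_j(x)\xi_j}{\Theta_\omega(x)}\Big).$$
Expanding the products and using orthogonality of monomials in uniform signs gives
$$\chi(\omega,\omega')=p\sum_{\substack{J\subseteq S_\omega\cap S_{\omega'}\\|J|\ge2}}(\mathbb Ez^{|J|})^2\,\delta^{2|J|}\;\mathbb E_x\prod_{j\in J}\frac{\sigma_j^2}{\Theta_\omega\Theta_{\omega'}}.\tag{10}$$
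The summand indexed by $J$ lies in $[0,\kappa^{|J|}]$.

Let $N=\#\{i:r_i=r_i'\}$. Since $|S_\omega\cap S_{\omega'}|\le N$, equations (8) and (10) give $\chi\le p2^N$. The variable $N$ is $\mathrm{Binomial}(k,k^{-2})$ and is independent of $(\theta,\theta')$. In particular,
$$\mathbb P(N\ge s)\le k^{-s},\qquad\mathbb E2^N\le2.$$

Call $(\omega,\omega')$ *good* if $N\le t$ and $\langle\theta,\theta'\rangle\le mw/20$. The second condition is automatic in (a). For good pairs we have $\chi\le\gamma$, where
$$\gamma=\begin{cases}p\,2^tR^4\delta^4&\text{in (a)},\\p\,2^tR^4k^{-2-c_0}&\text{in (b)}.\end{cases}$$
To see this, note that (10) has at most $2^t$ summands. In (a), each is at most $\kappa^2=R^4\delta^4$. In (b), Lemma 8 bounds those with $|J|=2$. The others are at most $\kappa^3\le R^6k^{-2.91}\le R^4k^{-2-c_0}$.

In (b), Hoeffding's inequality gives
$$\mathbb P(\langle\theta,\theta'\rangle>mw/20)\le e^{-mw/800}\le k^{-m^2/25}.$$
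Hence in both cases, for large $k$,
$$\mathbb E(\chi-\gamma)_+\le p\Big(\sum_{s>t}(2/k)^s+2k^{-m^2/25}\Big)\le3p\,k^{-m^2/25}.$$
We also have $\gamma\ge pk^{-3}$ and $d\le k^{30m}$. The choice of $m$ therefore gives
$$\mathbb E(\chi-\gamma)_+\le3\gamma k^{-2}d^{-2A}\le\gamma\zeta^2,\qquad\zeta=\frac1{10d^A}.$$

Suppose an algorithm has error $D\sqrt\epsilon$ and makes at most $d^A$ queries, with $n\le1/(4\gamma)$. Run it with exact answers for $P_0$. This is a legitimate instance, with $G=H=P_0$. With probability at least $2/3$, the output is within $D\sqrt\epsilon$ of zero.

For $P_\omega$, use an oracle that returns $\mathbb E_{P_0}f$ whenever this answer is valid. Fix the algorithm's random choices. Apply Lemma 6 and a union bound to the queries in its run on $P_0$. The two runs coincide except with probability at most $2\zeta d^A=1/5$ over $\omega$.

Consequently, for some $\omega$, the output on $P_\omega$ is within $D\sqrt\epsilon$ of zero with probability at least $2/3-1/5>1/3$. By Lemma 7, every such output is incorrect for $G_\omega$. This is a contradiction, so $n>1/(4\gamma)$.

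In part (a), this gives
$$n>\frac{k^2p^{1-4/q}}{2^{t+2}R^4}\ge c\,k^2\epsilon^{1-4/q}.$$
In part (b), it gives
$$n>\frac{k^{2+c_0}}{2^{t+2}R^4(R+1)\epsilon}\ge\frac{k^{2+c}}{\epsilon}$$
for sufficiently small $c$ and all $k\ge1/c$. ∎
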